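\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Non-minimality of spirals: a short proof]{A short proof of the non-minimality of spirals in sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Monti and Socionovo that spirals do not minimize length near their center in rank 2 sub-Riemannian manifolds whose iterated brackets commute. The argument is a finite Taylor expansion along the curve, and it needs neither analyticity nor a normal form for the vector fields.
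\end{abstract}

\maketitle

\section{Introduction}

By the Pontryagin Maximum Principle, a length-minimizing curve in a sub-Riemannian manifold is a normal or an abnormal extremal. Normal extremals are smooth, so the regularity problem for minimizers concerns the abnormal ones. These can indeed minimize length \cite{Mon,LS}, and recent examples show that abnormal minimizers need not be smooth \cite{CJM,CLN}. We refer to \cite{LL} for the present state of the problem.

Some singularities are nevertheless forbidden. A minimizer has no corners \cite{LM,HL}, and at each interior point one of its blow-ups is a line \cite{MPV}. These results do not exclude a curve that winds infinitely many times around a point, because if it winds slowly then all its blow-ups at that point are straight. Monti and Socionovo \cite{MS} ruled out such spirals in analytic manifolds of rank 2, under a commutativity condition. The purpose of this paper is to give a simple proof of their theorem.

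Let $M$ be a smooth manifold of dimension $n\geq 3$, let $\D\subset TM$ be a smooth bracket-generating distribution of rank 2, and let $g$ be a smooth metric on $\D$. An absolutely continuous curve $\gamma:[0,T]\to M$ that is tangent to $\D$ almost everywhere is called horizontal, and its length is
\begin{equation}\label{length}
 L(\gamma)=\int_0^T g_\gamma(\dot\gamma,\dot\gamma)^{1/2}\,dt .
\end{equation}
It is length-minimizing if no horizontal curve with the same end-points is shorter.

Given a local frame $X_1,X_2$ of $\D$ and $J=(j_1,\dots,j_k)\in\{1,2\}^k$, we write $X_J=[X_{j_1},[\dots,[X_{j_{k-1}},X_{j_k}]\cdots]]$ and $\mathrm{len}(J)=k$. The bracket-generating property means that the $X_J$ span the tangent space at each point. We say that $\D$ satisfies the commutativity condition near $p\in M$ if it has a frame in a neighborhood of $p$ such that
\begin{equation}\label{comm}
 [X_I,X_J]=0\qquad\text{whenever } \mathrm{len}(I)\geq 2 \text{ and } \mathrm{len}(J)\geq 2.
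\end{equation}
This is condition (1.2) of \cite{MS}, written as in \cite[Definition 3.2]{LPS}, where such distributions are called metabelian. Spirals are defined in Definition \ref{spiral} below. The following statement contains \cite[Theorem 1.1]{MS}.

\begin{theorem}\label{MAIN}
Let $(M,\D,g)$ be a smooth sub-Riemannian manifold of rank 2 and let $\gamma\in AC([0,1];M)$ be a horizontal spiral. If \eqref{comm} holds near the center $\gamma(0)$, then there is no $T\in(0,1]$ such that $\gamma|_{[0,T]}$ is length-minimizing.
\end{theorem}

The proof in \cite{MS} removes one turn of the spiral and restores the end-point by a system of corrections, whose total length must then be estimated. The shortest earlier proof that we know of follows from the work of Le Donne, Paddeu and Socionovo \cite{LPS} on the $C^1$ regularity of geodesics in analytic, equiregular, metabelian manifolds of rank 2. They show that an abnormal curve projects into the zero set of an analytic function in the plane \cite[Corollary 4.3]{LPS}, and they observe that a nonzero analytic function cannot vanish on a spiral \cite[Section 5]{LPS}. We owe to that paper the plan of excluding abnormal spirals instead of constructing a competitor.

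Both proofs depend on the normal form
\[
 X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+\sum_{j=3}^n a_j(x_1,x_2)\,\partial_{x_j}.
\]
It is derived from Hermes' structure theorem \cite{Her} and from a study of compositions of flows by means of convergent Lie series, see \cite[Theorems 2.1 and 2.2, Lemma 2.3]{MS} and \cite[Theorem 3.4]{LPS}. The present proof dispenses with this step, as well as with the computation of the differential of the flow and the use of analytic zero sets in \cite{LPS}. The commutativity condition enters through a single application of the Jacobi identity, and the only result that we quote is the Maximum Principle.

In Section \ref{coord}, we define spirals and compare their first two coordinates with the primitive $\xi$ of the control.

In Section \ref{adjoint}, we show that a spiral is not abnormal. As is usual in rank 2, see \cite{LS,BCJPS}, we pair the adjoint covector with the iterated brackets and differentiate along the curve. By \eqref{comm}, the resulting functions obey the same chain rule as the partial derivatives of a function of two variables evaluated along $\xi$. We never construct such a function, because the chain rule alone gives Taylor's formula. The first nonzero term of the expansion would be a homogeneous polynomial vanishing in every direction from which the curve approaches its center, and for a spiral this is impossible. Writing a Taylor remainder as an integral along a rectifiable curve is an idea of Whitney \cite{Whi}. In Carnot groups, the adjoint equation was integrated by means of polynomials in \cite{LLMV}.

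In Section \ref{final}, we apply the Maximum Principle and obtain Theorem \ref{MAIN}.

We close with some words on the hypotheses. The structure need not be analytic or equiregular. The phase $\phi$ of the spiral is only required to be continuous, whereas in \cite{MS} it is of class $C^1$ with $|\dot\phi|\to\infty$. On the other hand, our method does need \eqref{comm}, see Remark \ref{needed}.

\section{Adapted coordinates at the center of the spiral}\label{coord}

In this section we fix the notation and prove an elementary estimate. We call a system of coordinates $x=(x_1,\dots,x_n)$ centered at $p\in M$ \emph{adapted} if $\D(0)=\R^2\times\{0\}$. The exponential coordinates of the second type used in \cite{MS} are adapted, because in those coordinates $X_1=\partial_{x_1}$ and $X_2=\partial_{x_2}$ at the origin. We identify $\R^2$ with $\mathbb C$ and denote the Euclidean norm by $|\cdot|$.

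\begin{definition}[Spiral]\label{spiral}
A horizontal curve $\gamma\in AC([0,1];M)$ is a \emph{spiral} with center $\gamma(0)$ if there are adapted coordinates centered at $\gamma(0)$ in which $\kappa=(\gamma_1,\gamma_2)$ satisfies
\begin{equation}\label{kappa}
 \kappa(t)=t\,\mathrm e^{i\phi(t)}\qquad\text{for all small } t>0,
\end{equation}
where $\phi$ is a continuous real function and $|\phi(t)|\to\infty$ as $t\to0^+$.
\end{definition}

Every spiral in the sense of \cite[Definition 2.4]{MS} is a spiral in this sense. By the intermediate value theorem, for each unit vector $v\in\R^2$ there is a sequence of times $t_j$ such that
\begin{equation}\label{directions}
 t_j\to0^+\qquad\text{and}\qquad \kappa(t_j)=t_j v .
\end{equation}

For the rest of the paper, $\gamma$ is a spiral, we work in the coordinates of Definition \ref{spiral}, and $X_1,X_2$ is a frame satisfying \eqref{comm} near $0$. Brackets are bilinear, so \eqref{comm} survives a change of frame with constant coefficients. We may therefore assume that $X_1(0)=e_1$ and $X_2(0)=e_2$ are the first two vectors of the standard basis of $\R^n$. We fix an open ball $U$ centered at $0$ in which \eqref{comm} holds and
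\[
 |X_i(x)-e_i|\leq C|x|,\qquad x\in U,\quad i=1,2,
\]
for some $C>0$. Let $T>0$ be any number so small that $\gamma([0,T])\subset U$ and \eqref{kappa} holds on $(0,T]$. The control $u\in L^1([0,T];\R^2)$ and its primitive $\xi$ are defined by
\[
 \dot\gamma=u_1X_1(\gamma)+u_2X_2(\gamma),\qquad \xi(t)=\int_0^t u(s)\,ds .
\]
From $|\kappa(t)|=t$ we get $|\dot\kappa|\geq1$, and hence $u\neq0$, almost everywhere.

\begin{lemma}\label{primitive}
We have $\xi(t)=\kappa(t)+o(t)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Let $\rho(t)=\max_{[0,t]}|\gamma|$ and $\e(t)=C\int_0^t(|u_1|+|u_2|)\,ds$, so that $\e(t)\to0$ as $t\to0^+$. For $0\leq s\leq t$ we have
\begin{equation}\label{error}
 |\gamma(s)-(\xi(s),0)|=\Big|\int_0^s\sum_{i=1}^2u_i\,\big(X_i(\gamma)-e_i\big)\,d\tau\Big|\leq\e(t)\rho(t).
\end{equation}
In particular, the vector of the last $n-2$ coordinates of $\gamma(s)$ has norm at most $\e(t)\rho(t)$, while $|\kappa(s)|\leq t$. Thus $\rho(t)\leq t+\e(t)\rho(t)$, and so $\rho(t)\leq 2t$ for small $t$. Now \eqref{error} with $s=t$ gives $|\kappa(t)-\xi(t)|\leq2t\,\e(t)$.
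\end{proof}

\begin{example}
The curves $\xi$ and $\kappa$ may differ even in exponential coordinates. The frame $X_1=\partial_{x_1}$, $X_2=\cos x_1\,\partial_{x_2}+\sin x_1\,\partial_{x_3}$ in $\R^3$ satisfies \eqref{comm}, and $x_1,x_2,x_3$ are exponential coordinates of the second type for $X_1,X_2,[X_1,X_2]$. Here $\dot\kappa_2=u_2\cos\gamma_1$.
\end{example}

\section{Solutions to the adjoint equation}\label{adjoint}

In this section we prove that $\gamma|_{[0,T]}$ is not abnormal. Let $\lambda\in AC([0,T];(\R^n)^*)$ be a row vector solving the adjoint equation
\begin{equation}\label{adj}
 \dot\lambda=-\lambda\,\big(u_1DX_1(\gamma)+u_2DX_2(\gamma)\big)\qquad\text{a.e. on }[0,T],
\end{equation}
where $DX$ is the Jacobian matrix of $X$. For a smooth vector field $Y$ on $U$, the function $h_Y(t)=\langle\lambda(t),Y(\gamma(t))\rangle$ is absolutely continuous. Since $[X,Y]=DY\,X-DX\,Y$, it satisfies
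\begin{equation}\label{hY}
 \dot h_Y=u_1h_{[X_1,Y]}+u_2h_{[X_2,Y]}\qquad\text{a.e. on }[0,T].
\end{equation}

Let $A_iY=[X_i,Y]$. When $\mathrm{len}(J)\geq2$, the Jacobi identity and \eqref{comm} give
\[
 A_1A_2X_J-A_2A_1X_J=[[X_1,X_2],X_J]=0 .
\]
Hence each $X_J$ with $\mathrm{len}(J)\geq2$ is either zero or, up to sign, one of the vector fields
\[
 Y_{\alpha\beta}=A_1^\alpha A_2^\beta[X_1,X_2],\qquad\alpha,\beta\in\N=\{0,1,2,\dots\},
\]
and we have $A_1Y_{\alpha\beta}=Y_{\alpha+1,\beta}$ and $A_2Y_{\alpha\beta}=Y_{\alpha,\beta+1}$. For $h_{\alpha\beta}=h_{Y_{\alpha\beta}}$, equation \eqref{hY} becomes
\begin{equation}\label{chain}
 \dot h_{\alpha\beta}=u_1h_{\alpha+1,\beta}+u_2h_{\alpha,\beta+1}.
\end{equation}
For $k\in\N$ and $s\in[0,T]$, we consider the homogeneous polynomial of degree $k$ in the variable $v\in\R^2$
\[
 P_k(s,v)=\sum_{\alpha+\beta=k}h_{\alpha\beta}(s)\,\frac{v_1^\alpha v_2^\beta}{\alpha!\,\beta!},
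\]
and we denote by $\dot P_k(s,v)$ the same sum with $\dot h_{\alpha\beta}$ in place of $h_{\alpha\beta}$.

\begin{lemma}[Taylor's formula]\label{Taylor}
For all $m\in\N$ and $t\in[0,T]$ we have
\begin{equation}\label{taylor}
 h_{00}(t)=\sum_{k=0}^mP_k(0,\xi(t))+\int_0^t\dot P_m\big(s,\xi(t)-\xi(s)\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The equations \eqref{chain} say that $\dot P_k=u\cdot\nabla_vP_{k+1}$. Fix $t$ and consider the absolutely continuous function
\[
 F(s)=\sum_{k=0}^mP_k\big(s,\xi(t)-\xi(s)\big),\qquad s\in[0,t].
\]
Since $\dot\xi=u$ and $\nabla_vP_0=0$, its derivative telescopes:
\[
 \dot F=\sum_{k=0}^m\dot P_k-\sum_{k=1}^mu\cdot\nabla_vP_k=\dot P_m\qquad\text{a.e.},
\]
where the polynomials are evaluated at $(s,\xi(t)-\xi(s))$. As $F(t)=h_{00}(t)$ and $\xi(0)=0$, integration over $[0,t]$ gives \eqref{taylor}.
\end{proof}

\begin{theorem}\label{notabnormal}
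If $\lambda$ solves \eqref{adj} and $h_{X_1}=h_{X_2}=0$ on $[0,T]$, then $\lambda(0)=0$.
\end{theorem}

\begin{proof}
Formula \eqref{hY} with $Y=X_1$ and $Y=X_2$ gives $u_2h_{00}=u_1h_{00}=0$ almost everywhere. Since $u\neq0$ a.e.\ and $h_{00}$ is continuous, we have $h_{00}=0$ on $[0,T]$.

Assume that $\lambda(0)\neq0$. The vector fields $X_1$, $X_2$ and $Y_{\alpha\beta}$ span $\R^n$ at the origin, so $h_{\alpha\beta}(0)\neq0$ for some $\alpha,\beta$. Let $m$ be the least integer such that $P=P_m(0,\cdot)$ is not the zero polynomial. By Lemma \ref{primitive}, we have $|\xi(t)-\xi(s)|\leq4t$ for $0\leq s\leq t$ and $t$ small. Then \eqref{taylor} yields
\[
 |P(\xi(t))|=\Big|\int_0^t\dot P_m\big(s,\xi(t)-\xi(s)\big)\,ds\Big|
 \leq(4t)^m\sum_{\alpha+\beta=m}\int_0^t|\dot h_{\alpha\beta}|\,ds=o(t^m),
\]
because $\dot h_{\alpha\beta}\in L^1(0,T)$. By homogeneity, $P(\xi(t)/t)\to0$ as $t\to0^+$.

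Let $v\in\R^2$ be a unit vector and let $t_j$ be as in \eqref{directions}. Lemma \ref{primitive} gives $\xi(t_j)/t_j\to v$, and therefore $P(v)=0$. So the homogeneous polynomial $P$ vanishes on the unit circle, and hence identically. This contradicts the choice of $m$.
\end{proof}

\begin{remark}\label{needed}
Theorem \ref{notabnormal} is false without \eqref{comm}. Hakavuori \cite[Section 5.1]{Hak} showed that a logarithmic spiral lifts to an abnormal curve in the free Carnot group of rank 2 and step 7. See also \cite[Section 5]{LPS}.
\end{remark}

\section{Non-minimality of the spiral}\label{final}

We now deduce Theorem \ref{MAIN}. Let $E_1,E_2$ be a smooth $g$-orthonormal frame of $\D$ on $U$. We use the Maximum Principle in the following standard form, see \cite[Theorem 3.59 and Chapter 4]{ABB}.

\begin{theorem}[Pontryagin Maximum Principle]\label{PMP}
Let $c:[0,\ell]\to U$ be a length-minimizing curve parameterized by arc-length, with $\dot c=w_1E_1(c)+w_2E_2(c)$. Then at least one of the following holds:
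\begin{itemize}
 \item[(N)] $c$ is a normal extremal, and in particular $c\in C^\infty([0,\ell];U)$;
 \item[(A)] there is a nowhere vanishing Lipschitz curve $\mu:[0,\ell]\to(\R^n)^*$ such that $\langle\mu,E_1(c)\rangle=\langle\mu,E_2(c)\rangle=0$ and
 \[
  \dot\mu=-\mu\,\big(w_1DE_1(c)+w_2DE_2(c)\big)\qquad\text{a.e. on }[0,\ell].
 \]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Suppose that $\gamma|_{[0,T]}$ is length-minimizing. Subarcs of a minimizer are minimizers, so we may take $T$ as small as required in Section \ref{coord}. The function $\sigma(t)=L(\gamma|_{[0,t]})$ is absolutely continuous and $\dot\sigma>0$ a.e., so it has an absolutely continuous inverse. We apply Theorem \ref{PMP} to $c=\gamma\circ\sigma^{-1}$.

In case (N), the velocity $\dot c(0)$ is a $g$-unit vector of $\D(0)$, so $\dot c(0)=(v_0,0)$ with $v_0\in\R^2\setminus\{0\}$. Then $\kappa(t)=\sigma(t)v_0+o(\sigma(t))$, and $\kappa(t)/|\kappa(t)|\to v_0/|v_0|$ as $t\to0^+$. This contradicts \eqref{directions}.

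In case (A), the absolutely continuous curve $\lambda=\mu\circ\sigma$ annihilates $\D$ along $\gamma$, and $\lambda(0)\neq0$. We check that it solves \eqref{adj}. Write $X_i=\sum_jb_{ij}E_j$ with smooth coefficients $b_{ij}$, so that $\dot\sigma\,w_j(\sigma)=\sum_iu_ib_{ij}(\gamma)$. Since $\lambda$ annihilates $E_j(\gamma)$, the derivatives of $b_{ij}$ do not contribute to $\lambda\,DX_i(\gamma)$, and therefore
\[
 \dot\lambda=-\sum_{i,j=1}^2u_i\,b_{ij}(\gamma)\,\lambda\,DE_j(\gamma)=-\sum_{i=1}^2u_i\,\lambda\,DX_i(\gamma)\qquad\text{a.e. on }[0,T].
\]
Theorem \ref{notabnormal} now gives $\lambda(0)=0$, a contradiction. Both cases are impossible, and the theorem is proved.
\end{proof}

\end{document}
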